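\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Hit}{\mathsf{H}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Mid}{[\tfrac13,\tfrac23]}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Polar sets for points of increase]{Polar sets for Brownian cut hyperplanes and points of increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine at which times and in which directions a Brownian path in $\R^d$ can be cut by a hyperplane. For a compact set $F$ of pairs (time, direction), the probability that $F$ contains such a cut is comparable to the capacity of $F$ in the kernel $\min\{1/|s-t|,\exp(1/|u-v|)\}$. In particular, a compact set of directions can contain the normal of a cut hyperplane if and only if it has positive Riesz $1$-capacity, and for $d\geq3$ the directions in which the path has a point of increase form a set of Hausdorff dimension $d-2$. The theorem of Dvoretzky, Erd\H{o}s and Kakutani on nonincrease, the theorem of Bass and Burdzy \emph{[Mem. Amer. Math. Soc., 1999]} on cut lines and Pemantle's theorem on cut planes are the cases of a point, a circle and a sphere. The result holds for every family of correlated Brownian motions indexed by a compact doubling set of unit vectors in a Hilbert space. It therefore also characterises the sets of lines on which the Brownian sheet has a point of increase.
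\end{abstract}

\maketitle
\noindent{\sc Key words and phrases}: Brownian motion, points of increase, cut hyperplanes, Brownian sheet, polar sets, capacity, positive association

\noindent MSC 2020 subject classifications: 60J65, 60G17, 60J45, 60G60.

\section{Introduction and main results}

This paper concerns the exceptional times and directions at which a hyperplane separates the past of a Brownian path from its future. Let $B$ be a standard Brownian motion in $\R^d$. We say that $B[0,1]$ has a \emph{cut hyperplane} at time $t\in(0,1)$ with normal $u\in\mathbb S^{d-1}$ if
\[
\langle u,B(r)\rangle<\langle u,B(t)\rangle<\langle u,B(s)\rangle\qquad\text{for all }0\leq r<t<s\leq1 .
\]

For a fixed $u$ this almost surely never happens, because linear Brownian motion has no points of increase. That is the theorem of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}, of which shorter proofs were given by Adelman \cite{Adelman}, Burdzy \cite{Burdzy} and Peres \cite{Peres}. Taylor \cite[Problem 8]{Taylor} asked whether a planar path can be cut by a line in some random direction. Bass and Burdzy devoted the memoir \cite{BB} to proving that it cannot. In three dimensions, on the other hand, cut planes do exist, by an argument of Pemantle (see \cite{BB}).

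These theorems decide the matter when the permitted normals form a point, a great circle or a whole sphere. They leave open which sets of normals and which sets of times can carry a cut, and how large the set of exceptional directions is. The same questions arise for the Brownian sheet, whose points of increase were studied by Dalang and Mountford \cite{DM}. We answer them in a setting that covers both processes.

Let $U$ be a compact subset of the unit sphere of a real Hilbert space. We assume that $U$ is \emph{doubling}, that is, for some integer $D\geq2$,
\begin{equation}\label{doubling}\tag{$\star$}
\text{each subset of $U$ of diameter $\leq r$ is covered by $D$ sets of diameter $\leq r/2$.}
\end{equation}
Let $X=(X(t,u):t\geq0,\,u\in U)$ be the centred Gaussian process with
\[
\e[X(s,u)X(t,v)]=(s\wedge t)\langle u,v\rangle .
\]
By \eqref{doubling} and Dudley's theorem we may take $X$ to be continuous. Each $X(\cdot,u)$ is a standard Brownian motion. The main example is $U=\mathbb S^{d-1}$ with $X(t,u)=\langle u,B(t)\rangle$.

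For a compact interval $W$, the set of \emph{points of increase on $W$} is
\[
\I(W):=\{(t,u)\in W\times U:\ X(r,u)\leq X(t,u)\leq X(s,u)\text{ for all }r\leq t\leq s\text{ in }W\},
\]
and we write $\I:=\I([0,1])$. Requiring strict inequalities does not change any of the hitting probabilities below, see Lemma \ref{lem:strict}. Consider the kernel
\begin{equation}\label{kernel}
K\big((s,u),(t,v)\big):=\min\left\{\frac1{|s-t|},\ \exp\left(\frac1{|u-v|}\right)\right\},
\end{equation}
where $1/0=\infty$. The energy of a measure $\mu$ and the capacity of a compact set $F$ are
\[
\En(\mu):=\iint K\ud\mu\ud\mu,\qquad \Cp_K(F):=\Big(\inf_\mu\En(\mu)\Big)^{-1},
\]
the infimum being over probability measures on $F$. The Riesz capacity $\Cp_\alpha$ is defined in the same way from the kernel $|u-v|^{-\alpha}$.

\begin{theorem}\label{main}\emph{\textbf{Hitting probabilities for points of increase.}}
Assume \eqref{doubling}. There are constants $0<c<C<\infty$, depending only on $D$, such that every compact set $F\subset\Mid\times U$ satisfies
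\[
c\,\Cp_K(F)\leq\p(\I\cap F\neq\emptyset)\leq C\,\Cp_K(F).
\]
\end{theorem}

No regularity and no product structure is required of $F$. For product sets the criterion takes a simpler form. Let $\Ex$ be the set of those $u\in U$ for which $X(\cdot,u)$ has a \emph{local} point of increase in $(0,1)$. This means that $(t,u)\in\I(W)$ for some interval $W\subset[0,1]$ and some interior point $t$ of $W$. We write $\dim$ for Hausdorff dimension.

\begin{corollary}\label{cor:general}
Assume \eqref{doubling} and let $A\subset U$ be compact. Then $\p(\Ex\cap A\neq\emptyset)$ equals $1$ if $\Cp_1(A)>0$, and equals $0$ otherwise.
\end{corollary}

\begin{corollary}\label{cor:cut}\emph{\textbf{Cut hyperplanes.}}
Let $d\geq2$ and $U=\mathbb S^{d-1}$, and let $A\subset\mathbb S^{d-1}$ and $E\subset\Mid$ be compact.
\begin{enumerate}
\item With positive probability $B[0,1]$ has a cut hyperplane with normal in $A$ if and only if $\Cp_1(A)>0$.
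\item If $\dim A>1$, then $\dim(\Ex\cap A)=\dim A-1$ almost surely. In particular, $\dim\Ex=d-2$ almost surely when $d\geq3$.
\item With positive probability $B[0,1]$ has a cut hyperplane at a time in $E$ if and only if $E$ has positive capacity in the kernel $k_d(|s-t|)$, where
\[
k_d(r):=\frac1{r\,(\log(1/r))^{d-1}},\qquad k_d(0):=\infty .
\]
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:sheet}\emph{\textbf{The Brownian sheet.}}
Let $\mathsf W$ be a standard Brownian sheet, and let $\Ex'$ be the set of $s>0$ for which $t\mapsto\mathsf W(s,t)$ has a local point of increase in $(0,1)$. A compact set $A\subset(0,\infty)$ meets $\Ex'$ with probability $1$ if $\Cp_{1/2}(A)>0$, and with probability $0$ otherwise. If $\dim A>1/2$, then $\dim(\Ex'\cap A)=\dim A-1/2$ almost surely. In particular, $\dim\Ex'=1/2$ almost surely.
\end{corollary}

Sets of finite length have zero $1$-capacity \cite[Theorem 8.7]{Mattila}, while $\Cp_1(\mathbb S^2)>0$. Corollary \ref{cor:cut} therefore contains the three theorems recalled above, none of which is used in its proof. It also shows that, in any dimension, almost surely no cut hyperplane has its normal on a given rectifiable curve. After the substitution $s=e^r$, Corollary \ref{cor:sheet} describes the times at which the Ornstein--Uhlenbeck process on Wiener space visits a path with a point of increase. What we claim there is the criterion and the dimension formula, and not the bare existence of exceptional lines.

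We are not aware of an earlier necessary and sufficient condition for these hitting problems. The closest results in form concern percolation on trees. They are Lyons' capacity estimate \cite{Lyons}, and the criteria for exceptional times of dynamical percolation due to H\"aggstr\"om, Peres and Steif \cite{HPS} and Khoshnevisan \cite{KhDyn}. Capacity criteria for other exceptional events of the Brownian sheet and its slices were obtained by Khoshnevisan and Shi \cite{KS} and Khoshnevisan \cite{KhSlices}. In such results the harder half is the upper bound on the hitting probability, and it is usually derived from independence or from a Markov property. Here the parameter $u$ carries no Markov property in general, and whether $(t,u)\in\I$ depends on the entire path.

The following heuristic explains the kernel. Over the $m$ dyadic time scales between $2^{-m}$ and $1$, directions at distance less than $1/m$ impose essentially the same constraint on the path. So we divide $\Mid\times U$ into boxes of size $2^{-m}\times m^{-1}$. A box passes the constraints of these scales with probability of order $2^{-m}$. When $U=\mathbb S^{d-1}$, the boxes that pass resemble a branching process in a varying environment whose $m$-th generation has mean size $m^{d-1}$. Such a process should survive exactly when $\sum m^{1-d}<\infty$ (compare \cite{Kersting,Lyons}), and the plane is the borderline case.

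The boxes are not independent, and the proof does not compare them with a branching process. It uses only a lower bound on the probability that two sibling boxes \emph{both} meet $\I\cap F$, namely Proposition \ref{prop:siblings}. We obtain this bound from Pitt's theorem \cite{Pitt} on the association of positively correlated Gaussian variables. The use of a correlation inequality for points of increase comes from Peres' one-dimensional argument \cite{Peres}. The gluing of local events to global ones is in the spirit of Lawler's separation estimates \cite{Lawler}. We then build a measure of finite energy by an induction over the tree of boxes, as is done for independent percolation in work going back to Lyons \cite{Lyons}. The lower bound in Theorem \ref{main} is a standard second moment argument.

The paper is organised as follows. Section 2 contains the correlation inequality and three estimates for staying above a barrier. In Section 3 we construct the tree of boxes and compare local and global points of increase. Theorem \ref{main} is proved in Section 4 and the corollaries in Section 5. Two approximation arguments are left to the Appendix.

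\section{Families of correlated Brownian motions}

In this section we collect the estimates on $X$ that are needed later. Throughout, $c$ and $C$ are positive finite constants that depend only on $D$ and may change from line to line.

\subsection{Gaussian estimates and positive association}
A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. Iterating \eqref{doubling} shows that, for $R\geq1$,
\begin{equation}\label{packing}
\text{an $r$-separated subset of $U$ of diameter $\leq Rr$ has at most $DR^{\log_2D}$ points.}
\end{equation}
The process $t\mapsto X(t,\cdot)$ takes values in $C(U)$, has independent, stationary, symmetric increments, and satisfies Brownian scaling. By \eqref{packing}, Dudley's entropy bound and L\'evy's maximal inequality (see \cite{LT}), there is $C_0=C_0(D)\geq1$ such that, for $v\in Q\subset U$,
\begin{equation}\label{dudley}
\e\Big[\sup_{t\leq T,\ u\in Q}|X(t,u)-X(t,v)|\Big]\leq C_0\sqrt T\,\diam Q .
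\end{equation}
Gaussian concentration \cite{LT} then gives
\begin{equation}\label{tail}
\p\Big(\max_{u\in U}|X(T,u)|>\lambda\sqrt T\Big)\leq Ce^{-c\lambda^2},\qquad\lambda>0 .
\end{equation}
With $\beta$ a standard linear Brownian motion, we fix
\[
\kappa:=\p(\beta(1)\geq1)\qquad\text{and}\qquad\delta:=\frac{\kappa}{4C_0}.
\]

We can cover $U$ by $k=k(D)$ compact sets $U_i$ of diameter less than $\delta/32$, each of which again satisfies \eqref{doubling}. Put $F_i=F\cap(\Mid\times U_i)$. The hitting probability of $F$ lies between the largest hitting probability of an $F_i$ and $k$ times that number. A probability measure on $F$ gives mass at least $1/k$ to some $F_i$, so
\[
\max_i\Cp_K(F_i)\leq\Cp_K(F)\leq k^2\max_i\Cp_K(F_i).
\]
It is therefore enough to prove Theorem \ref{main} when
\begin{equation}\label{small}
\diam U<\delta/32 .
\end{equation}
We assume \eqref{small} until the end of Section 4. In particular, $\langle u,v\rangle>0$ for all $u,v\in U$.

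A set $\mathcal A\subset C([0,T]\times U)$ is \emph{increasing} if $f+g\in\mathcal A$ whenever $f\in\mathcal A$ and $g$ is a continuous function that vanishes at $t=0$ and is nondecreasing in $t$. An \emph{increasing event} is an event $\{X\in\mathcal A\}$ with $\mathcal A$ increasing and closed in the uniform norm. The next lemma is deduced from Pitt's theorem in the Appendix.

\begin{lemma}\label{lem:assoc}
If $A_1,\dots,A_k$ are increasing events, then $\p(A_1\cap\dots\cap A_k)\geq\prod_i\p(A_i)$.
\end{lemma}

\subsection{Staying above a barrier}
We treat in turn one direction, a narrow set of directions, and two directions at an arbitrary angle.

\begin{lemma}\label{lem:one}
Let $h,T>0$ and $V=\{\min_{[0,T]}\beta\geq-h\}$. Then
\[
\p(V)\geq c\min\Big\{1,\frac h{\sqrt T}\Big\}\qquad\text{and}\qquad
\e\Big[\Big(1+T^{-1/2}\max_{[0,T]}|\beta|\Big)^4;V\Big]\leq\frac{Ch}{\sqrt T}.
\]
\end{lemma}

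\begin{proof}
By scaling let $T=1$. The reflection principle gives $\p(V)=\p(|\beta(1)|\leq h)$. This proves the first bound and shows that $\p(V)\leq h$. The second bound is trivial for $h\geq1$. If $h<1$, $V$ holds and $\max|\beta|>1+\lambda$, then $\beta$ hits $1$ before $-h$ and afterwards rises by $\lambda$ within unit time. This has probability at most $2he^{-\lambda^2/2}$, and we integrate over $\lambda$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $n\geq0$ be an integer and let $Q\subset U$ be nonempty and compact, with $\diam Q\leq\delta/(n+1)$. If $h>0$ and $0<T\leq2^nh^2$, then
\begin{align}
\p\Big(\min_{[0,T]}X(\cdot,u)\geq-h\text{ for some }u\in Q\Big)&\leq\frac{Ch}{\sqrt T},\label{some}\\
\p\Big(\min_{[0,T]}X(\cdot,u)\geq-h\text{ for all }u\in Q\Big)&\geq c\min\Big\{1,\frac h{\sqrt T}\Big\}.\label{all}
\end{align}
\end{lemma}

\begin{proof}
By scaling and monotonicity in $T$, we may take $h=1$ and $T=2^j$ with $0\leq j\leq n$. Fix $v\in Q$ and put
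\[
\beta(t)=X(t,v),\qquad Y^+(t)=\max_{u\in Q}X(t,u),\qquad Y^-(t)=\min_{u\in Q}X(t,u).
\]
Let $V_j^\pm=\{\min_{[0,2^j]}Y^\pm\geq-1\}$ and $a_j^\pm=2^{j/2}\p(V_j^\pm)$. The event in \eqref{some} is contained in $V_j^+$, and the event in \eqref{all} is $V_j^-$. So we need $a_j^+\leq C$ and $a_j^-\geq c$.

Choose either sign and omit it from the notation. Let $\sigma=2^j\wedge\inf\{t:Y(t)<-1\}$. By continuity, $Y(\sigma)+1=(Y(2^j)+1)\indi_{V_j}$. Set
\[
N[a,b]=\max_{t\in[a,b],\ u\in Q}\big|X(t,u)-X(a,u)-\beta(t)+\beta(a)\big| .
\]
Since $\sigma>2^i$ implies $V_i$, we have
\[
|Y(\sigma)-\beta(\sigma)|\leq N[0,1]+\sum_{0\leq i<j}\indi_{V_i}N[2^i,2^{i+1}],
\]
and $V_i$ is independent of $N[2^i,2^{i+1}]$. From $\e[\beta(\sigma)]=0$ and \eqref{dudley} we get
\begin{equation}\label{stopping}
\Big|\e\big[Y(2^j)+1;V_j\big]-1\Big|\leq\frac{\kappa}{4(n+1)}\Big(1+\sum_{0\leq i<j}a_i\Big).
\end{equation}
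The right-hand side is at most $1/2$ provided that $a_i\leq2/\kappa$ for all $i<j$.

Take the sign $+$. The events $V_j^+$ and $\{\beta(2^j)\geq2^{j/2}\}$ are increasing, and $Y^+\geq\beta$. Lemma \ref{lem:assoc} gives $\e[Y^+(2^j)+1;V_j^+]\geq\kappa a_j^+$. By \eqref{stopping} and induction, $a_j^+\leq2/\kappa$ for all $j\leq n$.

Now take the sign $-$. We have $a_i^-\leq a_i^+\leq2/\kappa$ and $Y^-\leq\beta$. By \eqref{stopping}, the Cauchy--Schwarz inequality and Lemma \ref{lem:one},
\[
\frac14\leq\e\big[\beta(2^j)+1;V_j^-\big]^2\leq\p(V_j^-)\,\e\Big[(\beta(2^j)+1)^2;\min_{[0,2^j]}\beta\geq-1\Big]\leq Ca_j^- .\qedhere
\]
\end{proof}

For $u,v\in U$ at angle $\theta\in[0,\pi/2]$, put $\omega(u,v)=\pi/(\pi-\theta)$. Note that
\begin{equation}\label{omega}
1+\tfrac14|u-v|\leq\omega(u,v)\leq2 .
\end{equation}
The exponent in the next lemma is classical \cite{Spitzer}. We include a proof because the constant must not depend on the angle.

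\begin{lemma}\label{lem:wedge}
For $u,v\in U$ and $h,T>0$,
\[
\p\Big(\min_{[0,T]}X(\cdot,u)\geq-h,\ \min_{[0,T]}X(\cdot,v)\geq-h\Big)\leq C\Big(\frac h{\sqrt T}\Big)^{\omega(u,v)} .
\]
\end{lemma}

\begin{proof}
The case $u=v$ follows from Lemma \ref{lem:one}. Otherwise write $X(\cdot,u)=\langle u,Z\rangle$ and $X(\cdot,v)=\langle v,Z\rangle$, where $Z$ is a standard Brownian motion in the plane spanned by $u$ and $v$. The event in question, which we call $V$, says that $Z$ stays until time $T$ in a wedge of opening $\pi-\theta$. The apex is at distance $h/\cos(\theta/2)\leq\sqrt2h$ from the origin.

Let $\rho$ be the distance from the apex and $\varphi$ the angle from the nearer side. The function $\psi=\rho^\omega\sin(\omega\varphi)$ is nonnegative and harmonic in the wedge, and vanishes on its boundary. Hence $\e[\psi(Z(T));V]\leq\psi(0)\leq2h^\omega$. Since $\varphi\leq\omega\varphi\leq\pi/2$, we have $\psi\geq(\rho\sin\varphi)^\omega$. Thus $\psi(Z(T))\geq T^{\omega/2}$ when $X(T,u)\geq\sqrt T$ and $X(T,v)\geq\sqrt T$. Lemma \ref{lem:assoc} now gives $\kappa^2T^{\omega/2}\p(V)\leq2h^\omega$.
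\end{proof}

\section{Points of increase in a tree of boxes}

The aim of this section is Proposition \ref{prop:siblings}, on which the upper bound rests. Fix a compact set $F\subset\Mid\times U$.

We first divide $U$ into nested cells. For $j\geq3$, let $\mathcal N_j$ be a maximal $\delta2^{-j-2}$-separated subset of $U$. By \eqref{small}, $\mathcal N_3$ is a single point. Give each point of $\mathcal N_{j+1}$ a parent in $\mathcal N_j$ at distance at most $\delta2^{-j-2}$. For $z\in\mathcal N_j$, let $Q(j,z)$ be the set of limits of the infinite lines of descent that start from $z$. This set is compact, possibly empty, and lies within distance $\delta2^{-j-1}$ of $z$. It is the union of the cells of the children of $z$.

The cell with $j=3$ is all of $U$. Indeed, given $u\in U$ and $k$, some point of $\mathcal N_k$ is within $\delta2^{-k-2}$ of $u$, and its ancestor in $\mathcal N_j$ is within $\delta2^{-j-1}$ of $u$. K\"onig's lemma then provides a line of descent that converges to $u$.

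For $m\geq0$ put
\[
\ell_m=\tfrac13\,2^{-m},\qquad j(m)=\lceil\log_2(m+5)\rceil .
\]
A \emph{box of level $m$} is a pair $x=(J_x,z_x)$, where $J_x$ is one of the $2^m$ closed dyadic subintervals of $\Mid$ of length $\ell_m$, and $z_x\in\mathcal N_{j(m)}$. We write $|x|=m$. The children of $x$ are the boxes $y$ of level $m+1$ with $J_y\subset J_x$ such that $z_y=z_x$ if $j(m+1)=j(m)$, and $z_y$ is a child of $z_x$ otherwise. The boxes form a rooted tree. By \eqref{packing}, each box has at most $M=M(D)$ children. Set
\[
Q_x=Q(j(m),z_x),\qquad F_x=F\cap(J_x\times Q_x).
\]
Then $F_x=F$ at the root, and each $F_x$ is the union of the sets $F_y$ over the children $y$ of $x$. These sets may overlap. Since $\diam Q_x\leq\delta/(m+5)$, taking $n=m+4$ shows that
\begin{equation}\label{applies}
\text{Lemma \ref{lem:narrow} applies to a nonempty $Q_x$ whenever $T\leq1$ and $h\geq\tfrac12\sqrt{\ell_m}$.}
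\end{equation}

The \emph{window} $W_x$ is the closed interval with the same centre as $J_x$ and three times its length. The window of the root is $[0,1]$, and the window of a child is contained in that of its parent. For a compact set $G\subset F_x$ and an interval $W\supset W_x$, define
\[
\Hit(G,W)=\{\I(W)\cap G\neq\emptyset\},\qquad q_x(G)=\p(\Hit(G,W_x)).
\]
The event $\Hit(G,W)$ depends only on the increments of $X$ within $W$. It is an increasing event: adding a nondecreasing function preserves points of increase, and closedness follows from the compactness of $G$.

The first result extends several local points of increase to a larger interval at once. The cost of the extension is paid only one time.

\begin{proposition}\label{prop:glue}\emph{\textbf{Extending local points of increase.}}
Let $|x|=m$, let $G_1,\dots,G_k\subset F_x$ be compact, and let $W$ be a compact interval with $W_x\subset W\subset[0,1]$. Then
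\[
\p\Big(\bigcap_{i=1}^k\Hit(G_i,W)\Big)\geq c\,\frac{\ell_m}{|W|}\prod_{i=1}^kq_x(G_i).
\]
\end{proposition}

\begin{proof}
We may assume that $Q_x\neq\emptyset$. Write $\ell=\ell_m$, $h=\frac12\sqrt\ell$ and $W_x=[a,b]$, so that $J_x=[a+\ell,b-\ell]$. Consider the increasing events
\begin{align*}
S^+&=\{X(b,u)-X(b-\ell,u)\geq h\text{ for all }u\in Q_x\},\\
S^-&=\{X(a+\ell,u)-X(a,u)\geq h\text{ for all }u\in Q_x\},\\
O^+&=\{X(s,u)-X(b,u)\geq-h\text{ for all }u\in Q_x\text{ and }s\in W,\ s\geq b\},\\
O^-&=\{X(a,u)-X(s,u)\geq-h\text{ for all }u\in Q_x\text{ and }s\in W,\ s\leq a\}.
\end{align*}
Comparing with one direction in $Q_x$, and using \eqref{dudley} with Markov's inequality, we find $\p(S^\pm)\geq\kappa-2C_0\diam Q_x\geq\kappa/2$. By \eqref{all} and \eqref{applies}, $\p(O^\pm)\geq c\sqrt{\ell/|W|}$. For $O^-$ we use that $r\mapsto X(a,\cdot)-X(a-r,\cdot)$ has the law of $X$ on $[0,a]$.

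Suppose that these four events hold and that $(t,u)\in\I(W_x)\cap F_x$. For $s\in W$ with $s\geq b$,
\[
X(s,u)\geq X(b,u)-h\geq X(b-\ell,u)\geq X(t,u).
\]
In the same way, $X(s,u)\leq X(a+\ell,u)\leq X(t,u)$ for $s\in W$ with $s\leq a$. Hence $(t,u)\in\I(W)$. The event in the statement therefore contains
\[
S^+\cap S^-\cap O^+\cap O^-\cap\bigcap_i\Hit(G_i,W_x),
\]
and Lemma \ref{lem:assoc} completes the proof.
\end{proof}

For the reverse inequality we must show that a local point of increase in $G$, however unlikely, does not force a large displacement across the window. For $W_x=[a,b]$, let
\[
\Delta_x=\max_{u\in U}|X(b,u)-X(a,u)| .
\]

\begin{lemma}\label{lem:displacement}
If $|x|=m$ and $G\subset F_x$ is compact, then $\e[\Delta_x^2;\Hit(G,W_x)]\leq C\ell_m\,q_x(G)$.
\end{lemma}

\begin{proof}
Let $y$ be a descendant of $x$ of level $m+k$, where $k\geq1$. Let $[a,b]$ be its window and $[a',b']$ the window of its parent. Define
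\begin{gather*}
\xi_y=\max_{u\in U}|X(b',u)-X(b,u)|+\max_{u\in U}|X(a,u)-X(a',u)|,\\
\eta_y=\big(\xi_y-2^{-k/4}\sqrt{\ell_m}\big)_+,\qquad\Hit_y=\Hit(G\cap F_y,W_y).
\end{gather*}
The variable $\eta_y$ depends on increments outside $W_y$, so it is independent of $\Hit_y$. The intervals $[a',a]$ and $[b,b']$ have length at most $2\ell_{m+k}$, and $2^{-k/4}\sqrt{\ell_m}=2^{k/4}\sqrt{\ell_{m+k}}$. Thus \eqref{tail} gives
\[
\|\eta_y\|_2\leq C\sqrt{\ell_m}\exp(-c2^{k/2}).
\]
Proposition \ref{prop:glue}, applied to the box $y$, the single set $G\cap F_y$ and $W=W_x$, gives
\[
\p(\Hit_y)\leq C2^k\,\p(\Hit(G\cap F_y,W_x))\leq C2^kq_x(G).
\]

On $\Hit(G,W_x)$, choose $(t,u)\in\I(W_x)\cap G$ and a line of descent $x=y_0,y_1,y_2,\dots$ with $(t,u)\in F_{y_k}$ for all $k$. All the events $\Hit_{y_k}$ occur. The windows $W_{y_k}$ shrink to $\{t\}$, so telescoping and uniform continuity give $\Delta_x\leq\sum_{k\geq1}\xi_{y_k}$. Consequently,
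\[
\Delta_x\indi_{\Hit(G,W_x)}\leq C\sqrt{\ell_m}\,\indi_{\Hit(G,W_x)}+\sum_y\eta_y\indi_{\Hit_y},
\]
where the sum is over all strict descendants of $x$. At most $M^k$ of them have level $m+k$. By Minkowski's inequality,
\[
\big\|\Delta_x\indi_{\Hit(G,W_x)}\big\|_2\leq C\sqrt{\ell_mq_x(G)}\,\Big(1+\sum_{k\geq1}M^k2^{k/2}\exp(-c2^{k/2})\Big),
\]
and the series converges.
\end{proof}

\begin{proposition}\label{prop:localise}\emph{\textbf{Localising points of increase.}}
If $|x|=m$ and $G\subset F_x$ is compact, then $\p(\I\cap G\neq\emptyset)\leq C2^{-m}q_x(G)$.
\end{proposition}

\begin{proof}
We may assume that $m\geq1$ and $G\neq\emptyset$. Then $W_x=[a,b]\subset[\frac16,\frac56]$. Suppose that $(t,u)\in\I\cap G$. Then $\Hit(G,W_x)$ occurs and $u\in Q_x$. Also $X(s,u)\geq X(t,u)\geq X(a,u)$ for $s\geq b$, and $X(s,u)\leq X(t,u)\leq X(b,u)$ for $s\leq a$. Hence
\[
\min_{s\in[b,1]}\big(X(s,u)-X(b,u)\big)\geq-\Delta_x,\qquad\min_{s\in[0,a]}\big(X(a,u)-X(s,u)\big)\geq-\Delta_x .
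\]
The increments of $X$ on $[0,a]$, $[a,b]$ and $[b,1]$ are independent. We condition on those on $[a,b]$ and apply \eqref{some} on each side, with $T=1/6$ and $h=\Delta_x+\sqrt{\ell_m}$. This is allowed by \eqref{applies}, and gives
\[
\p(\I\cap G\neq\emptyset)\leq C\,\e\big[(\Delta_x+\sqrt{\ell_m})^2;\Hit(G,W_x)\big].
\]
The claim now follows from Lemma \ref{lem:displacement}.
\end{proof}

We can now eliminate the local probabilities. Put $p(x)=\p(\I\cap F_x\neq\emptyset)$.

\begin{proposition}\label{prop:siblings}
There is a constant $C_1=C_1(D)$ such that every box $x$ of level $m$ satisfies $2^mp(x)\leq C_1$ and
\begin{equation}\label{siblings}
2^m\sum_{y\neq y'}p(y)p(y')\leq C_1\Big(\sum_yp(y)-p(x)\Big),
\end{equation}
where $y$ and $y'$ range over the children of $x$.
\end{proposition}

\begin{proof}
The first bound is Proposition \ref{prop:localise} together with $q_x\leq1$. For children $y\neq y'$, we apply Proposition \ref{prop:glue} with $W=[0,1]$ and then Proposition \ref{prop:localise} twice, always in the box $x$. This gives
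\[
\p(\I\cap F_y\neq\emptyset,\ \I\cap F_{y'}\neq\emptyset)\geq c2^{-m}q_x(F_y)q_x(F_{y'})\geq c2^mp(y)p(y').
\]
Let $N\leq M$ be the number of children $y$ with $\I\cap F_y\neq\emptyset$. Then $\e[N]=\sum_yp(y)$ and $\p(N\geq1)=p(x)$. Taking expectations in $N(N-1)\leq M(N-\indi_{\{N\geq1\}})$ proves \eqref{siblings}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of the upper bound]
Let $p=\p(\I\cap F\neq\emptyset)$, which we may assume to be positive. We construct a probability measure on $F$ of energy at most $C/p$.

Fix $n\geq1$. For a measure $\mu$ on the boxes of level $n$, put
\[
\En_n(\mu)=\sum_{|w|=|w'|=n}2^{|w\wedge w'|}\mu(w)\mu(w'),
\]
where $w\wedge w'$ is the most recent common ancestor. We claim that for every box $x$ with $|x|\leq n$ there is a measure $\mu_x$, carried by the level $n$ descendants $w$ of $x$ with $F_w\neq\emptyset$, such that
\begin{equation}\label{claim}
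\mu_x\text{ has total mass }p(x)\qquad\text{and}\qquad\En_n(\mu_x)\leq C_1p(x).
\end{equation}
If $|x|=n$, we put mass $p(x)$ at $x$, and \eqref{claim} is the first bound of Proposition \ref{prop:siblings}. Suppose that $|x|=m<n$ and that the claim holds for the children $y$ of $x$. Let $S=\sum_yp(y)$, so that $S\geq p(x)$. If $S=0$, take $\mu_x=0$. Otherwise let $\lambda=p(x)/S$ and $\mu_x=\lambda\sum_y\mu_y$. By \eqref{siblings},
\begin{align*}
\En_n(\mu_x)&=\lambda^2\Big(\sum_y\En_n(\mu_y)+2^m\sum_{y\neq y'}p(y)p(y')\Big)\\
&\leq C_1\lambda^2\big(2S-p(x)\big)=C_1\lambda(2-\lambda)p(x)\leq C_1p(x).
\end{align*}
This proves \eqref{claim}.

Divide the measure at the root by $p$ to obtain a probability measure $\mu$. Write $\mu[x]$ for the mass that it gives to the descendants of $x$. Then
\begin{equation}\label{levels}
\sum_{m=0}^n2^m\sum_{|x|=m}\mu[x]^2\leq2\En_n(\mu)\leq\frac{2C_1}p .
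\end{equation}
Move the mass of each box $w$ of level $n$ to a point of $F_w$, and call the resulting probability measure $\nu_n$.

Say that two boxes $x,x'$ of level $m$ are \emph{neighbours} if $K\geq2^m$ somewhere on $F_x\times F_{x'}$. For $m\geq1$ this requires that $J_x$ and $J_{x'}$ be within distance $3\ell_m$, and that
\[
|z_x-z_{x'}|\leq\frac1{m\log2}+\frac\delta{m+5}.
\]
The set $\mathcal N_{j(m)}$ is $\delta/(8(m+5))$-separated. So by \eqref{packing} every box has at most $C$ neighbours, and this is trivially true for $m=0$ as well. Using $2\mu[x]\mu[x']\leq\mu[x]^2+\mu[x']^2$, we obtain
\[
(\nu_n\otimes\nu_n)(K\geq2^m)\leq C\sum_{|x|=m}\mu[x]^2,\qquad0\leq m\leq n .
\]
Since $K\geq1$, we have $K\wedge2^n\leq2\sum_{m=0}^n2^m\indi_{\{K\geq2^m\}}$. Hence \eqref{levels} gives
\[
\iint(K\wedge2^n)\ud\nu_n\ud\nu_n\leq C/p .
\]
Let $\nu$ be a subsequential weak limit of $(\nu_n)$ on the compact set $F$. Each truncation $K\wedge2^k$ is continuous, so its integral against $\nu\otimes\nu$ is at most $C/p$. By monotone convergence $\En(\nu)\leq C/p$, and thus $p\leq C\Cp_K(F)$.
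\end{proof}

The lower bound needs two more lemmas. For $0<\varepsilon<1/3$ and $(t,u)\in\Mid\times U$, let
\[
A_\varepsilon(t,u)=\Big\{\max_{[0,t]}X(\cdot,u)\leq X(t,u)+\sqrt\varepsilon,\quad\min_{[t,1]}X(\cdot,u)\geq X(t,u)-\sqrt\varepsilon\Big\}.
\]

\begin{lemma}\label{lem:twopoint}
We have $\p(A_\varepsilon(t,u))\geq c\varepsilon$. Moreover, with $\rho=|s-t|\vee\varepsilon$,
\[
\p\big(A_\varepsilon(s,u)\cap A_\varepsilon(t,v)\big)\leq C\varepsilon^2\rho^{-1+|u-v|/4}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:one}, applied on each side of $t$. For the second, let $s\leq t$ and represent $X(\cdot,u)$ and $X(\cdot,v)$ as projections of a standard planar Brownian motion $Z$. Let $W=[s-\rho/2,t+\rho/2]\subset[\frac16,\frac56]$, and let $R$ be the diameter of $Z(W)$. Let $L$ be the event that the inequalities defining $A_\varepsilon(s,u)$ and $A_\varepsilon(t,v)$ hold at all times in $W$. We first show that
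\begin{equation}\label{inner}
\e\big[(1+R/\sqrt\rho)^4;L\big]\leq C(\varepsilon/\rho)^2 .
\end{equation}
If $\rho=\varepsilon$, this follows from scaling. Otherwise $W$ is the union of four intervals of length $\rho/2$, each with $s$ or $t$ as an endpoint. On each of them, $L$ requires one component of the increment of $Z$ from that endpoint to stay above $-\sqrt\varepsilon$, and the orthogonal component is independent of this one. If $R_1,\dots,R_4$ are the diameters of the four pieces of path, then $1+R/\sqrt\rho\leq\prod_i(1+R_i/\sqrt\rho)$. The pieces are independent, and by Lemma \ref{lem:one} each contributes a factor of at most $C\sqrt{\varepsilon/\rho}$. This proves \eqref{inner}.

On $A_\varepsilon(s,u)\cap A_\varepsilon(t,v)$, the increments of both $X(\cdot,u)$ and $X(\cdot,v)$ from the right endpoint of $W$ stay above $-(R+\sqrt\varepsilon)$ for a time at least $1/6$. After reversing time and sign, the same holds from the left endpoint. By Lemma \ref{lem:wedge}, the conditional probability of these two requirements, given the increments within $W$, is at most
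\[
C(R+\sqrt\varepsilon)^{2\omega}\leq C\rho^\omega(1+R/\sqrt\rho)^4,\qquad\omega=\omega(u,v).
\]
Together with \eqref{inner} this gives the bound $C\varepsilon^2\rho^{\omega-2}$, and we conclude by \eqref{omega}.
\end{proof}

The kernel in Lemma \ref{lem:twopoint} is not bounded pointwise by a multiple of $K$, but the energies can be compared. For $m\geq1$, let $\mathcal J_m$ be a partition of $\Mid$ into $2^m$ intervals of equal length. Let $\mathcal Q_m$ be the Voronoi partition of $U$ generated by a maximal $1/(2m)$-separated set, with ties broken in a fixed order. Its cells have diameter at most $1/m$. For a probability measure $\mu$ on $\Mid\times U$, put
\[
S_m(\mu)=\sum_{J\in\mathcal J_m}\sum_{Q\in\mathcal Q_m}\mu(J\times Q)^2 .
\]
The next lemma does not use \eqref{small}.

\begin{lemma}\label{lem:energy}
We have $\sum_{m\geq1}2^mS_m(\mu)\leq2\En(\mu)$ and, for every $m\geq1$,
\[
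\iint\indi_{\{|s-t|\leq2^{-m}\}}2^{-m|u-v|/4}\ud\mu(s,u)\ud\mu(t,v)\leq CS_m(\mu).
\]
\end{lemma}

\begin{proof}
Two points in the same set $J\times Q$ satisfy $K\geq2^m$, and $\sum_m2^m\indi_{\{K\geq2^m\}}\leq2K$. This proves the first bound. For the second, each $J\in\mathcal J_m$ is within distance $2^{-m}$ of at most nine intervals of $\mathcal J_m$. By \eqref{packing}, $\sum_{Q'}2^{-m\operatorname{dist}(Q,Q')/4}\leq C$ for each $Q\in\mathcal Q_m$. Split the integral over pairs $J\times Q$ and $J'\times Q'$, and bound each product of two masses by half the sum of their squares.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\mu$ be a probability measure on $F$ of finite energy, and put $\Lambda_\varepsilon=\int\indi_{A_\varepsilon(t,u)}\ud\mu(t,u)$. Then $\e[\Lambda_\varepsilon]\geq c\varepsilon$. By considering the index $m\geq1$ with $2^{-m-1}<\rho\leq2^{-m}$, we see that
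\[
\rho^{-1+|u-v|/4}\leq2\sum_{m\geq1}2^m\indi_{\{|s-t|\leq2^{-m}\}}2^{-m|u-v|/4}.
\]
Lemmas \ref{lem:twopoint} and \ref{lem:energy} therefore give $\e[\Lambda_\varepsilon^2]\leq C\varepsilon^2\En(\mu)$. By the Cauchy--Schwarz inequality,
\[
\p\big(A_\varepsilon(t,u)\text{ occurs for some }(t,u)\in F\big)\geq\p(\Lambda_\varepsilon>0)\geq\frac c{\En(\mu)} .
\]
The events on the left decrease as $\varepsilon\downarrow0$. Since $F$ is compact and $X$ is continuous, their intersection is $\{\I\cap F\neq\emptyset\}$. Optimising over $\mu$ completes the proof of Theorem \ref{main}.
\end{proof}

\section{Proofs of the corollaries}

We no longer assume \eqref{small}. For a compact interval $W\subset[0,1]$, let $\Ex_W$ be the compact set of those $u$ such that $(t,u)\in\I(W)$ for some $t$ in the closed middle third of $W$. By scaling, all the sets $\Ex_W$ have the same law. Disjoint intervals give independent sets, and $\Ex$ is the union of the $\Ex_W$ over the nondegenerate intervals with rational endpoints.

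\begin{proof}[Proof of Corollary \ref{cor:general}]
By these remarks and Theorem \ref{main}, it suffices to prove that
\begin{equation}\label{product}
c\,\Cp_1(A)\leq\Cp_K(\Mid\times A)\leq C\,\Cp_1(A).
\end{equation}
For $0<a\leq2$ we have $\int_0^1\min\{1/r,e^{1/a}\}\ud r=1+1/a\leq3/a$. So the first inequality follows by taking the product of normalised Lebesgue measure with a probability measure on $A$.

For the second, let $\mu$ be a probability measure on $\Mid\times A$, with marginal $\nu$ on $A$. Each cell of $\mathcal Q_m$ is within distance $1/m$ of at most $C$ cells. Using this and then the Cauchy--Schwarz inequality over $\mathcal J_m$, we get
\[
(\nu\otimes\nu)(|u-v|\leq1/m)\leq C\sum_{Q\in\mathcal Q_m}\nu(Q)^2\leq C2^mS_m(\mu).
\]
Now $|u-v|^{-1}\leq1+\sum_{m\geq1}\indi_{\{|u-v|\leq1/m\}}$ and $\En(\mu)\geq1$. By Lemma \ref{lem:energy}, the Riesz $1$-energy of $\nu$ is at most $C\En(\mu)$.
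\end{proof}

Dimensions follow from hitting probabilities by the method of intersecting with an independent random set, see Hawkes \cite{Hawkes} and Peres \cite{PeresInt}.

\begin{lemma}\label{lem:dimension}
Let $A\subset\R^k$ be compact and let $0<\alpha<\dim A$. Let $\Xi$ be a random compact subset of $A$ that meets a compact set $A'\subset A$ with positive probability if and only if $\Cp_\alpha(A')>0$. Then the essential supremum of $\dim\Xi$ is $\dim A-\alpha$.
\end{lemma}

\begin{proof}
For $\gamma>0$, let $\Gamma$ be the limit set of dyadic fractal percolation with retention probability $2^{-\gamma}$ in a cube containing $A$, independent of $\Xi$. Hawkes' theorem \cite[Theorem 9.5]{MP} states the following for a compact subset $A'$ of the cube. If $\dim A'<\gamma$, then $A'\cap\Gamma=\emptyset$ almost surely. If $\dim A'>\gamma$, then $\dim(A'\cap\Gamma)$ has essential supremum $\dim A'-\gamma$. Recall also that, by Frostman's theorem, $\Cp_\alpha(A')$ is positive if $\dim A'>\alpha$ and zero if $\dim A'<\alpha$.

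If $\gamma<\dim A-\alpha$, then $\Cp_\alpha(A\cap\Gamma)>0$ with positive probability. So $\Xi$ meets $\Gamma$ with positive probability, which forces $\p(\dim\Xi\geq\gamma)>0$. If $\dim A-\alpha<\gamma<\dim A$, then $\Cp_\alpha(A\cap\Gamma)=0$ almost surely. So $\Xi\cap\Gamma=\emptyset$ almost surely, which forces $\dim\Xi\leq\gamma$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cut}]
In (1), necessity follows from Corollary \ref{cor:general}. Sufficiency follows from Theorem \ref{main}, \eqref{product} and Lemma \ref{lem:strict}.

For (2), Theorem \ref{main} and \eqref{product} show that Lemma \ref{lem:dimension} applies to $\Xi=\Ex_W\cap A$ with $\alpha=1$. The set $\Ex\cap A$ is a countable union of copies of $\Xi$, among which there is an infinite independent family. Its dimension is therefore almost surely the essential supremum of $\dim\Xi$.

For (3), by Theorem \ref{main} and Lemma \ref{lem:strict} we must decide when $\Cp_K(E\times\mathbb S^{d-1})>0$. Note that $k_d(r)$ is comparable, for $r\leq1/3$, to
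\[
\sum_{m\geq1}2^mm^{1-d}\indi_{\{r\leq2^{-m}\}} .
\]
If $u$ and $v$ are independent and uniform on the sphere, then $e^{1/|u-v|}\geq2^m$ with probability at most $Cm^{1-d}$. Since $K\leq2+2\sum_{m\geq1}2^m\indi_{\{K\geq2^m\}}$, the mean of $K((s,u),(t,v))$ is at most $Ck_d(|s-t|)$. So the product of a measure of finite $k_d$-energy with the uniform measure has finite energy.

Conversely, let $\mu$ be a probability measure on $E\times\mathbb S^{d-1}$ of finite energy, with marginal $\nu$ on $E$. The partition $\mathcal Q_m$ has at most $Cm^{d-1}$ cells, so
\[
(\nu\otimes\nu)(|s-t|\leq2^{-m})\leq C\sum_{J\in\mathcal J_m}\nu(J)^2\leq Cm^{d-1}S_m(\mu).
\]
By Lemma \ref{lem:energy}, $\nu$ has finite $k_d$-energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sheet}]
In $L^2(0,\infty)$, let $u_s=s^{-1/2}\indi_{[0,s]}$ and $U=\{u_s:s\in A\}$. The process $X(t,u_s)=s^{-1/2}\mathsf W(s,t)$ has the required covariance. For $s\leq s'$ in $A$, the quantity
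\[
|u_s-u_{s'}|^2=2\big(1-\sqrt{s/s'}\big)
\]
is comparable to $|s-s'|$, with constants depending on $A$. Thus $U$ is compact and doubling. Moreover, a compact set $A'\subset A$ has $\Cp_{1/2}(A')>0$ exactly when its image in $U$ has positive $1$-capacity. The first assertion is now Corollary \ref{cor:general}. The dimension formula follows from Lemma \ref{lem:dimension} with $\alpha=1/2$, as in the proof of Corollary \ref{cor:cut}(2).
\end{proof}

\section{Appendix}

Pitt's theorem \cite{Pitt} states that if $\zeta$ is a Gaussian vector whose covariances are all nonnegative, then $\e[f(\zeta)g(\zeta)]\geq\e[f(\zeta)]\,\e[g(\zeta)]$ for all bounded measurable functions $f,g$ that are nondecreasing in each coordinate. By induction, the same inequality holds for any finite product of nonnegative functions of this kind.

\begin{proof}[Proof of Lemma \ref{lem:assoc}]
Write $A_i=\{X\in\mathcal A_i\}$, with $\mathcal A_i\subset C([0,T]\times U)$ closed, increasing and, without loss of generality, nonempty. Cover $U$ by finitely many open balls of radius $1/n$ with centres $z\in U$, and let $(\chi_z)$ be a subordinate continuous partition of unity. Put
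\[
X_n(t,u)=\sum_z\chi_z(u)\widetilde X_n(t,z),
\]
where $\widetilde X_n(\cdot,z)$ is the linear interpolation of $X(\cdot,z)$ between the times $jT/n$. Then $X_n\to X$ uniformly. The function $X_n$ is determined by the finitely many increments $X((j+1)T/n,z)-X(jT/n,z)$, whose covariances are nonnegative by \eqref{small}. Raising one of these increments adds to $X_n$ a continuous function that vanishes at $t=0$ and is nondecreasing in $t$.

Adding such a function does not increase the uniform distance to $\mathcal A_i$. So Pitt's theorem applies to the variables $\phi_i(X_n)$, where $\phi_i(f)=(1-\operatorname{dist}(f,\mathcal A_i)/\varepsilon)_+$, and gives
\[
\e\Big[\prod_i\phi_i(X_n)\Big]\geq\prod_i\e[\phi_i(X_n)].
\]
Let $n\to\infty$ and then $\varepsilon\downarrow0$. Since $\mathcal A_i$ is closed, $\phi_i$ decreases to its indicator.
\end{proof}

Call $(t,u)\in\I$ \emph{strict} if $X(r,u)<X(t,u)<X(s,u)$ whenever $0\leq r<t<s\leq1$.

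\begin{lemma}\label{lem:strict}
Let $F\subset(0,1)\times U$ be compact. Almost surely, if $F$ meets $\I$ then $F$ contains a strict point of $\I$.
\end{lemma}

\begin{proof}
By splitting $F$ into finitely many compact pieces, we may assume that some $v\in U$ satisfies $\langle u,v\rangle>0$ for all $u\in U$. The set $\mathcal S$ of functions with a strict point of increase in $F$ is analytic, and hence universally measurable. Put $X^\varepsilon(t,u)=X(t,u)+\varepsilon t\langle u,v\rangle$ for $t\leq1$. Every point of increase of $X$ is a strict one of $X^\varepsilon$, so $\p(X^\varepsilon\in\mathcal S)\geq\p(\I\cap F\neq\emptyset)$.

By the Cameron--Martin formula, the law of $X^\varepsilon$ has density $\exp(\varepsilon X(1,v)-\varepsilon^2/2)$ with respect to the law of $X$. This density tends to $1$ in $L^1$ as $\varepsilon\downarrow0$. Hence $\p(X\in\mathcal S)\geq\p(\I\cap F\neq\emptyset)$. The first event is contained in the second, so they agree almost surely.
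\end{proof}

\end{document}
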